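\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\setlist[description]{leftmargin=0em,itemsep=0.5em,listparindent=\parindent}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{protocol}{Protocol}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\alg}[1]{\textup{\textsf{#1}}}
\newcommand{\Fseed}{F_{\mathsf{Seed}}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Secure Multi-Party Computation in Large Networks:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dani, King, Movahedi, Saia and Zamani showed that $n$ parties can securely evaluate an arithmetic circuit with $m$ gates using $\tilde O(m/n+\sqrt n)$ communication and computation per party. The adversary is static, malicious and computationally unbounded. It corrupts up to a $1/3-\epsilon$ fraction of the parties in a synchronous network, and up to a $1/8-\epsilon$ fraction in an asynchronous one.

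We give a short proof that covers both models. Its main step is a recursive coin toss that builds quorums without almost-everywhere agreement, election graphs or routing networks. The only protocols we import are classic ones, run among polylogarithmically many participants. The proof also raises the asynchronous resiliency to $1/4-\epsilon$.
\end{abstract}

\section{Introduction}

\emph{Secure multi-party computation (MPC)} lets mutually distrustful parties evaluate a function of their private inputs and learn nothing but its value. In the classic protocols, every party talks to every other party at every multiplication gate, which a large network cannot afford.

Dani, King, Movahedi, Saia and Zamani~\cite{DKMSZ} avoid this cost by handing each gate to a \emph{quorum}, a small and mostly honest set of parties. The hard part is to get all parties to agree on the quorums when nobody may talk to more than about $\sqrt n$ others. Their proof runs a tournament of elections over a sparse routing network, tracks the parties and paths lost at each layer, and then appeals to a separate theorem~\cite{KLST} to reach the parties left behind.

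\subsection{Our Contribution}

We reprove their result, including the construction of the quorums. Our quorums are the translates of one short random seed, so the task is to toss a common seed.

To toss a seed among $N$ players, we cover them by polylogarithmically many groups of size $N/q$, where $q$ is polylogarithmic. Each group tosses a seed recursively and teaches it to \emph{all} $N$ players, at a cost of $\tilde O(\sqrt N)$ per player. Each of these seeds names a leader, and the leaders are few enough to toss the final seed with a classic protocol. A player lies in at most $\sqrt q/2$ groups, so its cost obeys
\[
T(N)\le \tfrac12\sqrt q\;T(N/q)+\tilde O(\sqrt N),
\]
which gives $T(N)=\tilde O(\sqrt N)$. Thus the $\sqrt n$ budget pays for full agreement at every level, and there are no lost parties or paths to track.

The same budget lets us count asynchronous inputs by a deterministic halving rule. Finally, preparing all masks in advance lets us prove privacy for the whole circuit by one change of variables.

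\subsection{Model}

The parties $P_1,\dots,P_n$ are joined pairwise by private, authenticated channels. A computationally unbounded adversary corrupts at most $t$ of them before the protocol starts and controls them arbitrarily. In the synchronous model, communication proceeds in rounds, and latency is the number of rounds. In the asynchronous model, the adversary delays each message by any finite amount. Latency, or running time, is then the length of the longest chain of honest messages in which each is computed from, or triggered by, its predecessor.

Corrupted parties can write to everyone, so any sublinear bound on computation needs a convention about unsolicited messages. As usual (see, e.g.,~\cite{GK}), a party pays only for what it reads. Each step of each subprotocol has its own logical channels. A party reads only the channels that its instructions name, and only as much as an honest sender could write there. The \emph{work} of a party is the number of field elements and bits it sends or reads, plus the number of field and bit operations it performs.

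\subsection{Problem Statement}

The function $f$ is given by an arithmetic circuit over a finite field $\F$, with $m$ gates and depth $d$. As in~\cite{DKMSZ}, fan-in and fan-out are at most two and $m\le\poly(n)$. Section~\ref{sec:remarks} removes the last restriction.

The parties must emulate the following trusted party. It takes inputs $x_i$ from a set $S$ of parties chosen by the adversary, and uses $0$ for the other inputs. It tells each party the value of $f$, the size of $S$, and whether that party belongs to $S$. In the synchronous problem, $S$ must contain all honest parties. In the asynchronous problem, $|S|\ge n-t$.

\subsection{Our Results}

Fix any $\epsilon>0$.

\begin{theorem}\label{thm:sync}
Synchronous MPC has a universally composable protocol with error $n^{-\omega(1)}$ such that:
\begin{itemize}[nosep]
\item it tolerates $t<(1/3-\epsilon)n$ corrupted parties;
\item each party sends $\tilde O(m/n+\sqrt n)$ field elements;
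\item each party performs $\tilde O(m/n+\sqrt n)$ operations;
\item its running time is $O(d+\polylog n)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:async}
The same holds for asynchronous MPC with $t<(1/4-\epsilon)n$.
\end{theorem}

The resource bounds hold in every execution. These theorems imply Theorems~1 and~2 of~\cite{DKMSZ}, which assert expected running time $O(d\polylog n)$ and asynchronous resiliency $1/8-\epsilon$.

\begin{description}
\item[Paper Organization.] Sections~\ref{sec:related} and~\ref{sec:prelim} cover earlier work and tools. Section~\ref{sec:protocols} gives the MPC protocols, and Section~\ref{sec:proof} analyzes them. They use two subroutines, for threshold counting and for quorum building, which we construct and analyze in Sections~\ref{sec:count} and~\ref{sec:quorum}.
\end{description}

\section{Related Work}\label{sec:related}

\begin{description}
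\item[MPC with Quorums.] We keep the architecture of~\cite{DKMSZ}: one quorum per gate, masked wire values, a count of committed inputs, and a tree of quorums for announcements. Holding elections by classic MPC is also their idea. Other quorum-based protocols appear in~\cite{BGT,BCP}. Our multiplication step is Beaver's~\cite{Bea}, bivariate sharing goes back to~\cite{BGW}, and the voting rule for inputs is that of Ben-Or, Kelmer and Rabin~\cite{BKR}.

\item[Quorum Building.] The established route has two stages. A tournament~\cite{KSSV} gives agreement among almost all parties, and a second protocol extends it to everyone~\cite{KS,KLST,GK}. Our subroutine \alg{Teach} adapts this second stage. Collecting candidate seeds at random, and testing them by polls routed through their own quorums, comes from King and Saia~\cite{KS} and King, Lonargan, Saia and Trehan~\cite{KLST}. Using lines as poll lists, so that two polls barely overlap, is due to Gelles and Komargodski~\cite{GK}, who work in the synchronous model. We prove the version we need in full.

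Fixed overlapping committees were introduced by Bracha~\cite{BraB}, and recursion on subgroups is familiar from deterministic agreement~\cite{BGP}. Mizrahi and Wattenhofer~\cite{MW} let fixed committees toss and publish coins, obtaining a weak coin against adaptive faults with $\tilde O(n^{2.5})$ total communication. What appears to be new here is the recursion of Section~\ref{sec:toss}, in which the second stage, used at every level, makes the first unnecessary.

\item[Counting.] Halving the distance to a threshold in phases is standard in distributed monitoring; see Cormode, Muthukrishnan and Yi~\cite{CMY}. We use a form that requires no agreement inside a quorum. The randomized counter of~\cite{DKMSZ} has only logarithmic load. The main theorems do not need that bound, and we do not reprove it.
\end{description}

\section{Preliminaries}\label{sec:prelim}

\begin{description}
\item[Notation.] Let $\theta=1/3$ in the synchronous model and $\theta=1/4$ in the asynchronous model, so that $t<(\theta-\epsilon)n$. Logarithms are binary, $n$ is large, and \emph{negligible} means $n^{-\omega(1)}$. Put
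\[
k=\lceil\log n\rceil^2,\qquad \tau=\lceil\theta k\rceil-1 .
\]
Then $k\ge3\tau+1$, and $e^{-\Omega(k)}$ is negligible. Let $q$ be the least power of $4$ with $q\ge4k^6$, and let $\nu$ be the least power of $q$ with $\nu\ge kn$.

We describe protocols in asynchronous language. In a synchronous network, each step gets a fixed window of rounds, and ``eventually'' means by the end of that window.

\item[Universal Composability.] A protocol \emph{realizes} a functionality if it UC-emulates it~\cite{CanUC} with negligible statistical error and, except with negligible probability, all honest participants get their outputs once all of them have started. The composition theorem lets us replace such a protocol by its functionality. Errors add over the instances replaced.

\item[Classic Protocols.] We import two results.

\begin{fact}[MPC~\cite{BGW,BCG}; see also \cite{CanTh,AL,KLR}]\label{fact:mpc}
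Let $\Gamma$ be an arithmetic circuit over a field with more than $2h$ elements, with private inputs and outputs for $h$ participants, and let $u<\theta h$. There is a protocol that evaluates $\Gamma$ with perfect UC security and guaranteed output against $u$ static corruptions. In the asynchronous model, the adversary may have up to $u$ participants' inputs replaced by zeros. For $\lambda\ge1$, the honest participants do at most $\lambda\poly(h,|\Gamma|)$ work, except with probability $2^{-\lambda}$. The synchronous protocol has $\poly(h,|\Gamma|)$ rounds.
\end{fact}

The tail bound is the usual one: the only unbounded loops are in Byzantine agreement, where each iteration succeeds with constant probability.

\begin{fact}[Reliable broadcast~\cite{BraA}]\label{fact:rb}
A sender can broadcast to $k$ receivers, fewer than $k/3$ of them corrupted, with $\poly(k)$ work and the following guarantees. If the sender is honest, all honest receivers eventually accept its value. If one honest receiver accepts a value, all eventually accept that value. In a synchronous network, each guarantee takes $O(1)$ rounds.
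\end{fact}

We use Fact~\ref{fact:mpc} only with $h,|\Gamma|\le\poly(k)$, and a participant quits on exceeding the work bound for $\lambda=k$. This adds error $2^{-k}$. It also bounds the work and latency of a call by $\poly(k)$, however many participants are corrupted. We need two special cases.
\begin{itemize}
\item \alg{Sample} evaluates a circuit on secret, uniformly random field elements. Each participant inputs a random vector, and the circuit begins by adding these vectors. At least one honest vector is included, so the sum is uniform and hidden.
\item \alg{Agree} takes votes from $k$ participants, at most $\tau$ of them corrupted, and outputs $1$ if more than $\tau$ votes equal $1$, and $0$ otherwise. It uses a field of size $O(k)$. At least $k-2\tau>\tau$ honest votes are included, so the output is some honest participant's vote.
\end{itemize}

\item[Seats and Quorums.] A \emph{seat} is a role in a protocol. A party may play several seats, and a seat is corrupted if its party is. A \emph{seed} is a vector $s\in\Z_\nu^k$. Given $N$ seats indexed by $\Z_N$, where $N$ divides $\nu$, the seed defines the quorums
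\[
Q_j(s)=(j+s_1,\dots,j+s_k)\bmod N,\qquad j\in\Z_N .
\]
The $k$ entries are the \emph{members} of the quorum, counted with multiplicity. Every seat occurs as a member exactly $k$ times. A quorum is \emph{good} if at most $\tau$ members are corrupted, and a seed is good if all its quorums are.

\begin{lemma}\label{lem:seed}
If at most a $\theta-\epsilon/2$ fraction of the seats is corrupted, a uniform seed is good except with probability $Ne^{-\epsilon^2k/2}$.
\end{lemma}
\begin{proof}
The members of a fixed quorum are independent and uniform. Apply Hoeffding's inequality and a union bound.
\end{proof}

\item[Communicating with Good Quorums.] A receiver \emph{hears} a value from a quorum when more than $2k/3$ members have sent it. A value sent by all honest members is eventually heard, and a value that is heard was sent by an honest member. Two sets of more than $2k/3$ members share an honest one. Hence, if each honest member sends a single value to all receivers, no two honest receivers hear different values.

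To \emph{propagate} a value held in $Q_0$, each member of $Q_j$ sends its value to seat $j$ and to the members of $Q_{2j+1}$ and $Q_{2j+2}$, omitting indices above $N-1$. Receivers adopt what they hear. By induction down this tree, honest seats receive only values held by honest members of $Q_0$. If all those members hold the same value, every honest seat receives it. This takes $\poly(k)$ work per seat and has latency $O(\log N)$.

Label the members of a quorum by distinct nonzero field elements. Suppose each honest member $a$ knows $W(a)$, where $\deg W\le\tau$. The quorum \emph{opens} $W$ to a receiver by sending it these values. The receiver runs a Reed--Solomon decoder after each arrival, until a polynomial of degree at most $\tau$ matches $2\tau+1$ of them~\cite{BCG}. At least $\tau+1$ matches are honest, so this polynomial is $W$. Since $k-\tau\ge2\tau+1$, the honest values suffice.
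\end{description}

\section{Our Protocols}\label{sec:protocols}

We first normalize the circuit. If $|\F|\le2k$, pass to an extension field with more than $2k$ and at most $4k^2$ elements. Apply to each input a fixed map onto $\F$ that is the identity on $\F$; any such map is a polynomial of degree below $4k^2$. Next, add $0\cdot\sum_i x_i$ to the output, so that every input gate has a path to the output gate. These changes add $\tilde O(n)$ gates and $\polylog n$ depth. Number the gates consecutively, with gate $i\le n$ the input gate of $P_i$.

The protocol has $\nu$ seats, and $P_i$ plays those congruent to $i$ modulo $n$. So each party plays at most $qk$ seats, and the corrupted fraction of seats is at most
\begin{equation}\label{eq:frac}
t\lceil\nu/n\rceil/\nu\le\theta-\epsilon+1/k .
\end{equation}

Let $\Fseed$ be the functionality that draws a uniform seed, shows it to the adversary at once, and eventually delivers it to every participant. Section~\ref{sec:quorum} proves the following.

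\begin{theorem}\label{thm:quorum}
In both models, a protocol \alg{Build-Quorums} realizes $\Fseed$ on these $\nu$ seats, with $\tilde O(\sqrt n)$ work per party and latency $\polylog n$.
\end{theorem}

\subsection{Synchronous MPC}

Each wire $w$ has a random mask $\rho_w$, shared at both of its ends. The receiving quorum learns the masked value $\hat y_w$, which is the value of the wire plus $\rho_w$. All polynomials below have degree at most $\tau$ in each variable.

\begin{protocol}[MPC]\label{pro:main}\leavevmode
\begin{enumerate}
\item \textbf{Quorum Building.} Run \alg{Build-Quorums} to get $s$. Gate $g$ is served by $Q_g=Q_{g\bmod\nu}(s)$.

\item \textbf{Mask Generation.} For each gate $g$, the quorum $Q_g$ uses \alg{Sample} to draw the following.
\begin{itemize}
\item If $g$ is an input gate, a uniform $R_g(X)$. Member $a$ gets $R_g(a)$.
\item For each wire $w$ entering $g$, a uniform $R_w(X,Y)$. Member $a$ gets $R_w(a,Y)$. Define $\rho_w=R_w(0,0)$.
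\item If $g$ multiplies wires $v$ and $w$, a polynomial $T_g(X)$, uniform subject to $T_g(0)=\rho_v\rho_w$. Member $a$ gets $T_g(a)$.
\end{itemize}
For each wire $w$ from $g'$ to $g$ and each member $c$ of $Q_{g'}$, the quorum $Q_g$ opens $R_w(X,c)$ to $c$. Thus $c$ learns $R_w(0,c)$.

\item \textbf{Input Commitment.} $Q_i$ opens $R_i$ to $P_i$, who reliably broadcasts $\hat x_i=x_i+R_i(0)$ to $Q_i$. After the rounds needed for an honest broadcast, each member votes $1$ if it has accepted a value and $0$ otherwise. The members run \alg{Agree} on these votes and obtain $b_i$.

\item \textbf{Circuit Evaluation.} Once it has the required values, member $a$ of $Q_g$ computes $W_g(a)$. Writing $v,w$ for the wires entering $g$,
\[
W_g(X)=\begin{cases}
\hat x_g-R_g(X)&\text{for an input with }b_g=1,\\
0&\text{for an input with }b_g=0,\\
\gamma&\text{for a constant }\gamma,\\
\hat y_v+\hat y_w-R_v(X,0)-R_w(X,0)&\text{for an addition},\\
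\hat y_v\hat y_w-\hat y_wR_v(X,0)-\hat y_vR_w(X,0)+T_g(X)&\text{for a multiplication}.
\end{cases}
\]
For each wire $z$ leaving $g$, the quorum $Q_g$ opens $W_g(X)+R_z(0,X)$ to every member of the quorum at the other end. They take its constant term as $\hat y_z$.

\item \textbf{Output.} The quorum of the output gate opens $W_{\out}$ to the members of $Q_0$, who propagate $W_{\out}(0)$. Each $Q_i$ sends $b_i$ to $P_i$. The bits $b_i$ are also added in the clear up the propagation tree, and $Q_0$ propagates their sum.
\end{enumerate}
\end{protocol}

\subsection{Asynchronous MPC}

Only the deadline in Step~3 depends on a clock. We replace it by a count. Give each of $Q_1,\dots,Q_n$ a \emph{flag}, which its members raise individually. Section~\ref{sec:count} proves the following.

\begin{theorem}\label{thm:count}
There is a deterministic protocol \alg{Thresh-Count}, with $\tilde O(\sqrt n)$ work per party and latency $O(\log n)$, that has two properties whenever the seed is good.
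\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If an honest member of $Q_0$ finishes, then at least $n-t$ flags have each been raised by some honest member.
\item If at least $n-t$ flags are each eventually raised by all honest members of their quorums, then all honest members of $Q_0$ finish.
\end{enumerate}
\end{theorem}

\begin{protocol}[\alg{Wait-For-Inputs}, replacing the vote in Step~3]\leavevmode
\begin{enumerate}[nosep]
\item A member of $Q_i$ votes once in \alg{Agree}. It votes $1$ on accepting $\hat x_i$, or $0$ on receiving \alg{Done}, whichever comes first.
\item On obtaining $b_i=1$, it raises its flag in \alg{Thresh-Count}.
\item A member of $Q_0$ that finishes \alg{Thresh-Count} starts propagating \alg{Done}.
\end{enumerate}
\end{protocol}

\subsection{Remarks}\label{sec:remarks}

All error comes from quorum building and from cutting off the classic protocols. Given a good seed and ideal classic calls, the simulation below is perfect.

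The assumption $m\le\poly(n)$ serves only to bound the total error of the cutoffs in Step~2. For larger $m$, use $\lambda=k+\lceil\log m\rceil$ in those calls. The work remains $\tilde O(m/n+\sqrt n)$. After unused gates are deleted we have $\log m=O(d+\log n)$, so the running time is $O(d\polylog n)$, the bound stated in~\cite{DKMSZ}.

\section{Proof of Theorems~\ref{thm:sync} and~\ref{thm:async}}\label{sec:proof}

By Theorem~\ref{thm:quorum}, Lemma~\ref{lem:seed} and~\eqref{eq:frac}, we may assume that all parties receive the same good seed. We may then treat all calls to \alg{Sample} and \alg{Agree} as ideal, with the masks drawn at the outset. There are polynomially many calls, so the total error is negligible.

\subsection{Input Commitment}

\begin{lemma}\label{lem:input}
For each $i$, all honest members of $Q_i$ obtain the same $b_i$. If $b_i=1$, they accept the same $\hat x_i$, which is $x_i+R_i(0)$ when $P_i$ is honest. The set $S=\{i:b_i=1\}$ has at least $n-t$ elements, and in the synchronous model it contains every honest party.
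\end{lemma}
\begin{proof}
Suppose an honest member obtains $b_i=1$. Then some honest member voted $1$ and so accepted $\hat x_i$. By Fact~\ref{fact:rb}, all honest members accept it. Hence all of them vote, and all obtain $b_i=1$.

In the synchronous model, all honest members vote, and they vote $1$ when $P_i$ is honest. This proves the lemma in that model.

In the asynchronous model, suppose no honest member of $Q_0$ ever finishes counting. Then no honest member of any quorum votes $0$. So for every honest $P_i$, all honest members of $Q_i$ vote $1$ and raise their flag. This contradicts Theorem~\ref{thm:count}(b). Thus some honest member of $Q_0$ finishes. By Theorem~\ref{thm:count}(a) and the first paragraph, there are $n-t$ indices $i\in S$ whose flags are raised by all honest members. By (b), all honest members of $Q_0$ finish. Therefore \alg{Done} reaches everyone, all honest members vote, and every $b_i$ is decided.
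\end{proof}

\subsection{Circuit Evaluation}

For a corrupted $P_i$ with $i\in S$, define $x_i=\hat x_i-R_i(0)$. Let $y_g$ be the value of gate $g$ when the inputs are $x_i$ for $i\in S$ and $0$ elsewhere. We claim that
\begin{equation}\label{eq:inv}
W_g(0)=y_g,\qquad \hat y_z=y_g+\rho_z\quad\text{for each wire $z$ leaving $g$}.
\end{equation}
This is clear for inputs and constants. For other gates, $W_g(0)$ is the sum or product of $\hat y_v-\rho_v$ and $\hat y_w-\rho_w$, so~\eqref{eq:inv} follows by induction. Every opened polynomial has degree at most $\tau$. The same induction, starting from Lemma~\ref{lem:input}, therefore shows that every opening completes. Hence all honest parties obtain the correct outputs.

\subsection{Security of Protocol~\ref{pro:main}}

For each gate $g$, let
\[
\Lambda_g(X)=\prod_{a\text{ corrupted in }Q_g}(1-X/a).
\]
This polynomial has degree at most $\tau$, equals $1$ at $0$, and vanishes at the corrupted members.

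The simulator runs the honest parties and the ideal calls, using $0$ for every honest input. It pauses when the first honest member is about to open $W_{\out}$. Every input gate has a path to the output, and no opening completes without an honest contribution. So $S$ and the corrupted inputs $x_i=\hat x_i-R_i(0)$ are determined by then, and $S$ is admissible by Lemma~\ref{lem:input}. The simulator submits them to the trusted party and receives the result $y$. It then resumes, opening
\[
W_{\out}+\bigl(y-W_{\out}(0)\bigr)\Lambda_{\out}
\]
in place of $W_{\out}$. It releases an honest party's output when the simulated party obtains its output. It never rewinds.

\begin{lemma}
The environment's view has the same distribution in the protocol and in the simulation.
\end{lemma}
\begin{proof}
Regard the adversary as part of the environment and fix its coins. Each execution is then a function of the list $\omega$ of polynomials drawn in Step~2, which is uniform over all valid lists. Enlarge the view to include:
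\begin{enumerate}[label=(\roman*),nosep]
\item $R_i$ for corrupted $P_i$, and $R_i(a)$, $T_g(a)$, $R_w(a,Y)$, $R_w(X,c)$ for corrupted members $a,c$ of the relevant quorums;
\item all broadcast messages, votes and bits $b_i$, as they are produced;
\item each polynomial opened in Steps~4 and~5, once an honest member starts opening it.
\end{enumerate}
These data determine everything that corrupted parties receive. Together with the schedule, they also determine when honest parties act. Indeed, the moment an opening completes depends only on which values have arrived and which of them are correct, and the correct values of corrupted senders appear in (i) and (iii).

Fix a finite enlarged view $V$. It determines the inputs and the bits $b_i$; set any that are still undetermined to $0$. Let $y_g$ be the resulting gate values. Let $y'_g$ be the gate values when honest inputs are replaced by $0$, and put $\delta_g=y_g-y'_g$. Define $\omega\mapsto\omega'$ by
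\begin{align*}
R'_i&=R_i+x_i\Lambda_i&&\text{for honest }P_i,\\
R'_w&=R_w+\delta_{g'}\Lambda_g(X)\Lambda_{g'}(Y)&&\text{for a wire $w$ from $g'$ to $g$},\\
T'_g&=T_g+(\rho'_v\rho'_w-\rho_v\rho_w)\Lambda_g&&\text{for a gate $g$ multiplying $v$ and $w$},
\end{align*}
where $\rho'_w=R'_w(0,0)$, and $R'_i=R_i$ for corrupted $P_i$. This is a bijection on valid lists: it translates the $R$'s, and then translates each $T_g$ to its new constant term.

Compare the protocol on $\omega$ with the simulation on $\omega'$, for as long as both follow $V$. The data in (i) agree, because the $\Lambda$'s vanish at corrupted members. The honest masked inputs agree, because $0+R'_i(0)=x_i+R_i(0)$, and hence so do the data in (ii). The masked wire values agree by~\eqref{eq:inv}, because $y'_{g'}+\rho'_w=y_{g'}+\rho_w$.

The formulas in Step~4 now show that $W'_g-W_g$ is a scalar multiple of $\Lambda_g$. Evaluating at $0$ gives
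\[
W'_g=W_g-\delta_g\Lambda_g .
\]
For a wire $z$ leaving $g$ we have $R'_z(0,X)=R_z(0,X)+\delta_g\Lambda_g(X)$, so the polynomial opened on $z$ is unchanged. At the output, the simulator opens $W'_{\out}+\delta_{\out}\Lambda_{\out}=W_{\out}$. Thus the data in (iii) and the honest outputs agree as well.

By induction along $V$, the protocol produces $V$ from $\omega$ exactly when the simulation produces $V$ from $\omega'$. So $V$ has the same probability in both.
\end{proof}

\subsection{Cost Analysis}

A party is a quorum member at most $qk^2$ times. Each quorum serves $\tilde O(m/n+1)$ gates, at $\poly(k)$ work per gate. Adding Theorems~\ref{thm:quorum} and~\ref{thm:count} gives $\tilde O(m/n+\sqrt n)$ work per party.

Step~4 adds one message to a chain for each level of the circuit. Every other step has latency $\polylog n$. The only point to check is that in \alg{Wait-For-Inputs} a chain can leave \alg{Thresh-Count} through \alg{Done} and return through a flag. This happens at most $k$ times, since each member of $Q_0$ finishes only once. The total latency is $O(d+\polylog n)$.

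This proves Theorems~\ref{thm:sync} and~\ref{thm:async}, given the two subroutines, to which we now turn.

\section{Asynchronous Threshold Counting}\label{sec:count}

Split $\{1,\dots,n\}$ into at most $\lceil\sqrt n\rceil$ blocks $B_1,B_2,\dots$ of size at most $\lceil\sqrt n\rceil$. When a member of $Q_i$ raises its flag, it notifies the members of $Q_j$, where $i\in B_j$. The \emph{count} of a member of $Q_j$ is the number of $i\in B_j$ for which it has heard this notice from $Q_i$. Each member of $Q_0$ runs its own copy of the following loop.

\begin{protocol}[\alg{Thresh-Count}]
Set $v_j=0$ for every block. While $\Delta=n-t-\sum_jv_j$ is positive, run a phase:
\begin{enumerate}[nosep]
\item Send $v_j$ to the members of $Q_j$, for every $j$.
\item For each power of two $e\le n$, a member of $Q_j$ replies ``$e$'' as soon as its count is at least $v_j+e$.
\item Let $e_j$ be the largest reply heard from $Q_j$ in this phase, or $0$ if there is none. Wait until $\sum_je_j\ge\Delta/2$, then add $e_j$ to $v_j$ for every $j$.
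\end{enumerate}
\end{protocol}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Each phase at least halves $\Delta$. So there are at most $1+\log n$ phases, and members serve only that many for each copy. A phase costs $\tilde O(\sqrt n)$ work and has latency two. The notices cost $\tilde O(\sqrt n)$ work per party. This gives the resource bounds.

Anything heard was sent by an honest member. Hence $v_j$ never exceeds the number of flags in $B_j$ raised by some honest member, which proves (a).

For (b), let $h_j$ be the number of flags in $B_j$ that all honest members eventually raise, so $\sum_jh_j\ge n-t$. Every honest member of $Q_j$ eventually has count at least $h_j$. If $h_j>v_j$, all of them reply with the largest power of two not exceeding $h_j-v_j$. In a phase that never ended, we would therefore reach $e_j\ge(h_j-v_j)/2$ for all $j$. Summing gives $\sum_je_j\ge\Delta/2$, which ends the phase. So every phase ends.
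\end{proof}

\section{Quorum Formation}\label{sec:quorum}

We now prove Theorem~\ref{thm:quorum}. Throughout, $N=q^L\le\nu$ and $r=\sqrt N$, which is a power of two. We identify $\Z_N$, $\F_q^L$ and $\F_r^2$ through binary digits.

\subsection{The Groups}

Let $L\ge2$ and fix $A\subseteq\F_q$ with $|A|=k^3$. The \emph{groups} are the $M=k^3q$ sets of seats
\[
G_{a,c}=\{z\in\F_q^L: z_2=az_1+c\},\qquad a\in A,\ c\in\F_q .
\]
Each group has $N/q$ seats, and each seat lies in $k^3\le\sqrt q/2$ groups. Let $\beta$ be the corrupted fraction of the $N$ seats. A group is \emph{light} if its corrupted fraction is at most $\beta+1/k$.

\begin{lemma}\label{lem:groups}
All but at most $M/k$ groups are light.
\end{lemma}
\begin{proof}
Let $\phi$ be the indicator of the corrupted seats, minus $\beta$. For $a\in A$, let $\phi_a(z)$ be the mean of $\phi$ over the group $G_{a,c}$ containing $z$. Take $z$ uniform. For $a\ne a'$, the values $z_2-az_1$ and $z_2-a'z_1$ are independent, so $\E[\phi_a\phi_{a'}]=0$. Also $\E[\phi\phi_a]=\E[\phi_a^2]$. Hence
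\[
0\le\E\Bigl[\bigl(\phi-\textstyle\sum_a\phi_a\bigr)^2\Bigr]=\E[\phi^2]-\sum_a\E[\phi_a^2]\le1-\sum_a\E[\phi_a^2].
\]
A group that is not light contributes more than $1/(qk^2)$ to the last sum. So there are at most $qk^2=M/k$ such groups.
\end{proof}

\subsection{Teaching a Seed}

In this subroutine, $N$ \emph{servers} hold a seed and $N$ \emph{clients} must learn it. Both sets are indexed by $\F_r^2$, where $r\ge q$, and \emph{column} $x$ consists of the points with first coordinate $x$. All quorums here consist of servers.

A client learns the seed by polling a few random lines of servers. A server cannot listen to every client, so requests reach it through quorums, which limit their number. Servers act only after receiving their seed, and they compute quorums from that seed.

\begin{protocol}[\alg{Teach}]\leavevmode
\begin{enumerate}
\item Each server sends its seed to a random set of $kr$ clients. Each client listens to a random set of $kr$ servers, and treats the seeds they send as \emph{candidates}.
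\item Client $p=(x,y)$ draws a uniform $c\in\F_r^k$. Its \emph{poll} is the list of $kr$ servers
\[
(u,\;yu+c_j),\qquad u\in\F_r,\ 1\le j\le k,
\]
which form $k$ lines of slope $y$. Whenever a candidate $s'$ arrives, $p$ sends $c$ to the members of $Q_p(s')$.
\item Each member of $Q_p$ forwards the first vector it receives from $p$ to the members of $Q_{(x,u)}$, for every $u\in\F_r$.
\item Each member of $Q_{(x,u)}$ listens to the quorums $Q_p$ with $p$ in column $x$. On hearing a vector from $Q_p$, it sends the name $p$ to the servers of that poll in column $u$. It sends at most $k^2$ names to any one server and drops the rest.
\item Each server in column $u$ reads up to $k^2$ names from each member of each $Q_{(x,u)}$, $x\in\F_r$. It sends its seed to every client named.
\item A client outputs a seed once more than half the entries of its poll have sent it.
\end{enumerate}
\end{protocol}

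In every execution, each client and server does $r\poly(k)$ work, and the latency is five.

\begin{lemma}\label{lem:teach}
Suppose at most a third of the servers are corrupted, and all honest servers eventually hold the same good seed $s$. Then, except with probability $e^{-\Omega(k)}$, every honest client outputs $s$.
\end{lemma}
\begin{proof}
Fix an honest client $p=(x,y)$. We need two events, which depend only on the corrupted set and the honest random choices.

First, $s$ becomes a candidate of $p$. By Hoeffding's inequality for sampling without replacement, $p$ listens to at least $kr/2$ honest servers, except with probability $e^{-\Omega(k)}$. Each of them independently writes to $p$ with probability $k/r$. All of them miss $p$ with probability at most $e^{-k^2/2}$.

Second, at most $2/5$ of the entries of $p$'s poll are corrupted. The lines of slope $y$ partition the servers, so the corrupted fractions of $p$'s $k$ lines are independent with mean at most $1/3$. Hoeffding's inequality again gives failure probability $e^{-\Omega(k)}$.

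Assume both events. Honest servers send only $s$, so $p$ cannot output anything else. It remains to show that enough servers answer.

Each honest member of a quorum $Q_{p'}$ forwards a single vector. So at most one vector is ever heard from $Q_{p'}$ by honest receivers, and each client $p'$, even a corrupted one, has at most one poll. Call a server \emph{crowded} if it lies in the polls of at least $k^2$ clients of column $x$ other than $p$. Those clients have fewer than $rk$ lines in total. None of these lines has slope $y$, so each meets a given line of $p$ in exactly one point. Each line of $p$ therefore contains at most $rk/k^2=r/k$ crowded servers.

Since $s$ is a candidate, all honest members of $Q_p(s)$ forward $p$'s vector, and all honest members of every $Q_{(x,u)}(s)$ hear it. Such a member has at most $k^2$ names for an uncrowded server, so it does not drop the name $p$ there. Every honest, uncrowded server in the poll thus answers $p$. These servers make up at least a $3/5-1/k>1/2$ fraction of the poll. A union bound over the clients completes the proof.
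\end{proof}

\subsection{The Recursive Toss}\label{sec:toss}

A seed is a string of $k\log\nu$ bits, so \alg{Sample}, run over a small field of characteristic two, can give a common uniform seed to $\poly(k)$ participants.

\begin{protocol}[$\alg{Toss}(L)$, on $N=q^L$ seats]
If $L=1$, the seats draw a seed with \alg{Sample}. Otherwise:
\begin{enumerate}
\item Every group $G$ runs $\alg{Toss}(L-1)$ and obtains a seed $s^G$.
\item Every group $G$ runs \alg{Teach} on $s^G$. All $N$ seats are clients, and each seat of $G$ plays $q$ servers.
\item The \emph{leader} of $G$ is the seat $s^G_1\bmod N$, which need not lie in $G$. The $M$ leaders draw a seed $s$ with \alg{Sample}. Each seat identifies the leaders from its own outputs in Step~2, and postpones communication with a leader until it has identified that leader.
\item The leader of $G$ sends $s$ to the members of $Q_0(s^G)$, who propagate it. This step uses the quorums that $s^G$ defines on the $N$ seats.
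\item A seat outputs a seed once it has received it from more than $M/2$ of these propagations.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:toss}
If the corrupted fraction of the seats is $\beta\le\theta-\epsilon/2-L/k$, then $\alg{Toss}(L)$ realizes $\Fseed$.
\end{lemma}
\begin{proof}
We use induction on $L$. The case $L=1$ is Fact~\ref{fact:mpc}. Let $L\ge2$. Every light group satisfies the hypothesis for $L-1$, so we may replace its toss by $\Fseed$. The seeds of the light groups are then independent and uniform, and we may draw them at the outset. Except with probability $e^{-\Omega(k)}$, the following hold.
\begin{itemize}
\item For every light $G$, the seed $s^G$ is good both for the servers played by $G$ and for the $N$ seats (Lemma~\ref{lem:seed}).
\item For every light $G$, every honest seat learns $s^G$ (Lemma~\ref{lem:teach}).
\item At most $(\beta+1/k)M$ light groups have a corrupted leader. Indeed, their leaders are independent uniform seats, so Hoeffding's inequality bounds the failure probability by $e^{-2M/k^2}\le e^{-k}$.
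\end{itemize}
Fix seeds of the light groups, and random choices in \alg{Teach}, for which these statements hold.

Call a group \emph{reliable} if it is light and its leader is honest. By Lemma~\ref{lem:groups}, at most $(\beta+2/k)M<\theta M$ groups are unreliable. Give the adversary complete control of the leader's role for every unreliable group, whichever seats believe they hold it. The leaders of reliable groups eventually identify one another correctly, so they are joined by private, authenticated channels. Step~3 is therefore an execution of \alg{Sample} with a fixed set of fewer than $\theta M$ corrupted participants. Replace it by its functionality. All reliable leaders then obtain one fresh uniform seed $s$.

Each reliable group propagates $s$ to every honest seat. More than half the groups are reliable, so every honest seat outputs $s$.

There are no private inputs to protect. The simulator takes $s$ from $\Fseed$ and runs the execution just described, with $s$ as the result of Step~3. It releases each output when the simulated seat produces it.

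Finally, let $\eta_L$ be the error at level $L$. We have $\eta_1\le2^{-k}$ and $\eta_L\le M\eta_{L-1}+e^{-\Omega(k)}$, with a constant independent of $L$. Since $M\le q^{3/2}$, this gives $\eta_L\le\nu^{3/2}e^{-\Omega(k)}$, which is negligible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:quorum}}

\alg{Build-Quorums} is $\alg{Toss}(L)$ with $q^L=\nu$. Here $L\le\log n$, so $(L+1)/k\le\epsilon/2$ for large $n$. By~\eqref{eq:frac}, Lemma~\ref{lem:toss} applies.

Let $C_L$ bound the work of a seat in $\alg{Toss}(L)$, over all executions and any number of corruptions. Steps~2--5 cost at most $Kq^{L/2}$ for some $K=\poly(k)$, which we also take to bound $C_1$. Thus
\[
C_L\le k^3C_{L-1}+Kq^{L/2}\le\tfrac12\sqrt q\,C_{L-1}+Kq^{L/2},
\]
and $C_L\le2Kq^{L/2}$ by induction. A party plays at most $qk$ seats and $\nu\le qkn$, so its work is $\tilde O(\sqrt n)$. The groups run in parallel, and each of the at most $\log n$ levels adds $\poly(k)$ latency. \qed

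\section{Conclusion}

The bound $\tilde O(m/n+\sqrt n)$ for MPC follows from classic protocols on small committees, Hoeffding's inequality, and elementary facts about lines in a finite plane. We have made no attempt to reduce the polylogarithmic factors, which are large.

The $\sqrt n$ cost of quorum building comes entirely from \alg{Teach}. Can private channels be used to teach a seed more cheaply? Our proof also relies on the corrupted set being fixed before any seed is drawn, and we do not know a comparably simple argument for an adaptive adversary.

\end{document}
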